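\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vto}{\overset{v}{\to}}

\title{A short proof of the law of large numbers\\ for persistence diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hiraoka, Shirai and Trinh proved that the persistence diagram of a
stationary ergodic point process in a growing cube, divided by the volume,
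converges to a deterministic Radon measure. We give a short proof of their
theorem. Each simplex is assigned a birth time and a death time, and both
can only decrease when points are added. This places the diagram between
two ordinary ergodic averages. The proof also gives a formula for the limit,
and in degree $q$ it needs only a moment of order $q+1$, which is optimal.
\end{abstract}

\section{Introduction}

\subsection{Background}

A finite set of points in $\bR^N$ gives rise to an increasing family of
simplicial complexes, such as its \v{C}ech or Rips filtration. The $q$th
persistence diagram lists the scales at which the $q$-dimensional holes of
this family appear and disappear. When the points are the part of a
stationary point process seen through a large window, one expects the diagram
per unit volume to have a limit. The ergodic theorem does not apply directly,
since the fate of a hole may depend on points arbitrarily far away. The
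observation of this paper is that, with suitable bookkeeping, this dependence
is monotone, so its size never has to be estimated.

\subsection{Prior work}

Yogeshwaran, Subag and Adler \cite{YSA} proved a strong law for the Betti
numbers of \v{C}ech complexes over stationary ergodic point processes with
all moments finite. Hiraoka, Shirai and Trinh
\cite[Theorems 1.5 and 1.11]{HST} extended it to persistence diagrams and
persistent Betti numbers of a general class of filtrations. Their proof has
four stages.
\begin{enumerate}
\item The change of a persistent Betti number under insertion of simplices
is bounded.
\item The window is cut into blocks, and the simplices near the block
boundaries are counted. This shows that the normalized means are Cauchy.
\item Almost sure convergence is derived from the ergodic theorem for a
lattice of translations, a theorem of Pugh and Shub \cite{PS} that supplies
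an ergodic lattice, and a strong law for simplex counts.
\item The limit measure is obtained by compactness and a criterion for
convergence-determining classes.
\end{enumerate}
The theorem has since been extended to convex windows \cite{SW}, to marked
processes by the same scheme \cite{SS}, and to diagrams with points on the
diagonal by reduction to the original theorem \cite{JKP}.

Our proof uses none of the four stages, but its ingredients have precedents.
Reading a diagram from the leading simplices of cycles and boundaries is the
standard persistence pairing \cite{Bar,ELZ,ZC}; Lemma~\ref{lem:pairing} is
this known fact, and we include its proof. Counting dimensions by leading
terms for an invariant order goes back to Macaulay \cite{Mac}, and was used
for orderable groups by Gromov \cite{Gro}. Writing a functional as a sum of
scores that settle down as the window grows is the method of Penrose and
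Yukich \cite{PY}. A related monotonicity, of rank increments, is used for the
central limit theorem in \cite[Lemma 5.3]{HST}. What we add is the use of a
single translation invariant order on all simplices of $\bR^N$, which turns
the pairing into a monotone score, and the resulting
inequality~\eqref{eq:sandwich}.

\subsection{Main results}

The setting is that of \cite{HST}. Fix an integer $q\ge0$ and a coefficient
field $\bF$. Let $\kappa$ be a measurable function from the nonempty finite
subsets of $\bR^N$ to $[0,\infty]$ such that
\begin{itemize}
\item[(K1)] $\kappa(\sigma)\le\kappa(\tau)$ whenever $\sigma\subset\tau$;
\item[(K2)] $\kappa(\sigma+x)=\kappa(\sigma)$ for all $x\in\bR^N$;
\item[(K3)] $\|x-y\|\le\rho(\kappa(\{x,y\}))$ for an increasing function
$\rho\colon[0,\infty]\to[0,\infty]$ that is finite on $[0,\infty)$.
\end{itemize}
For a locally finite set $X\subset\bR^N$ and $0\le t<\infty$, let $K(X,t)$ be
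the complex of nonempty finite sets $\sigma\subset X$ with
$\kappa(\sigma)\le t$. Chains are always finite linear combinations.

When $X$ is finite, the persistence module $(H_q(K(X,t)))_{t\ge0}$ is a
direct sum of interval modules over a unique finite multiset of intervals
$[b_i,d_i)$. The $q$th \emph{persistence diagram} is the measure
\[
\xi_q(X)=\sum_i\delta_{(b_i,d_i)}\quad\text{on}\quad
\Delta=\{(x,y)\in[0,\infty]^2:x<y\}.
\]
For $0\le r\le s<\infty$, the \emph{persistent Betti number}
$\beta_q^{r,s}(X)$ is the rank of $H_q(K(X,r))\to H_q(K(X,s))$, that is,
$\xi_q(X)([0,r]\times(s,\infty])$.

Let $\Phi$ be a simple stationary point process on $\bR^N$, viewed as a random
locally finite set, and let $\Phi(A)$ be its number of points in $A$. Put
$\La_L=[-L/2,L/2)^N$, $\Phi_L=\Phi\cap\La_L$ and $\xi_{q,L}=\xi_q(\Phi_L)$.
In place of the finiteness of all moments, required in \cite{HST}, we assume
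\begin{equation}\label{eq:moment}
\E[\Phi(\La_L)^{q+1}]<\infty\qquad\text{for all }L>0.
\end{equation}
Vague convergence, written $\vto$, means convergence of the integrals of all
continuous functions with compact support in $\Delta$.

\begin{thm}\label{thm:PD}
Under \eqref{eq:moment}, there is a unique Radon measure $\nu_q$ on $\Delta$
such that
\[
L^{-N}\E[\xi_{q,L}]\vto\nu_q\qquad\text{as }L\to\infty.
\]
If $\Phi$ is ergodic, then also $L^{-N}\xi_{q,L}\vto\nu_q$ almost surely.
\end{thm}

The limit is explicit. In Definition~\ref{def:bd} we attach to each
$q$-simplex $\sigma$ of the infinite configuration $\Phi$ two times
$b(\sigma,\Phi)\le d(\sigma,\Phi)$. If $p(\sigma)$ denotes the
lexicographically first vertex of $\sigma$, then for Borel $A\subset\Delta$,
\begin{equation}\label{eq:formula}
\nu_q(A)=\E\,\#\bigl\{\sigma:\ p(\sigma)\in\La_1,\
(b(\sigma,\Phi),d(\sigma,\Phi))\in A\bigr\}.
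\end{equation}
The same argument gives the strong law for persistent Betti numbers.

\begin{thm}\label{thm:Betti}
Under \eqref{eq:moment}, for all $0\le r\le s<\infty$ the quantity
$L^{-N}\E[\beta_q^{r,s}(\Phi_L)]$ has a finite limit $\hat\beta_q^{r,s}$ as
$L\to\infty$. If $\Phi$ is ergodic, then also
$L^{-N}\beta_q^{r,s}(\Phi_L)\to\hat\beta_q^{r,s}$ almost surely.
\end{thm}

Section~\ref{sec:ph} contains the algebra and Section~\ref{sec:erg} the
ergodic theory. Both theorems are proved in Section~\ref{sec:conv}, and
Section~\ref{sec:concl} lists some remaining questions. Apart from basic
measure theory, we use only Wiener's ergodic theorem and the Weierstrass
approximation theorem.

\section{Persistent homology and leading simplices}\label{sec:ph}

\subsection{Birth and death times}

From now on $\sigma$ denotes a $q$-simplex, that is, a set of $q+1$ points
of $\bR^N$. List its vertices $x_0,\dots,x_q$ in increasing lexicographic
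order, orient it accordingly, and put $p(\sigma)=x_0$. Order all
$q$-simplices by comparing the vectors
\[
(\kappa(\sigma),x_0,\dots,x_q)\in[0,\infty]\times\bR^{N(q+1)}
\]
lexicographically. This is a total order, it is translation invariant by
(K2), and $\kappa$ is nondecreasing along it. We say that $\sigma$
\emph{leads} a nonzero $q$-chain if it is the largest simplex with a nonzero
coefficient in that chain.

\begin{defn}\label{def:bd}
For a locally finite set $X$, with the convention $\inf\emptyset=\infty$, let
\begin{align*}
b(\sigma,X)&=\inf\{t\ge0:\sigma\text{ leads a cycle of }K(X,t)\},\\
d(\sigma,X)&=\inf\{t\ge0:\sigma\text{ leads a boundary of }K(X,t)\}.
\end{align*}
\end{defn}

Boundaries are cycles, so $b\le d$. Both times are unchanged when $\sigma$
and $X$ are translated together.

\begin{ex}
Let $q=0$ and let $\kappa$ vanish on singletons. Each $x\in X$ has birth time
$0$. Its death time is the infimum of those $t$ for which its component in
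$K(X,t)$ contains a lexicographically smaller point.
\end{ex}

\begin{lem}\label{lem:mono}\leavevmode
\begin{itemize}
\item[\rm(i)] If $b(\sigma,X)<\infty$, then $\sigma\subset X$ and
$b(\sigma,X)=\kappa(\sigma)$. Any cycle of $K(X,t)$ led by $\sigma$ is
already a cycle of $K(X,\kappa(\sigma))$.
\item[\rm(ii)] If $X\subset Y$, then $b(\sigma,Y)\le b(\sigma,X)$ and
$d(\sigma,Y)\le d(\sigma,X)$.
\item[\rm(iii)] If $X_n\uparrow X$, then $b(\sigma,X_n)=b(\sigma,X)$ for
large $n$, and $d(\sigma,X_n)\downarrow d(\sigma,X)$.
\end{itemize}
\end{lem}

\begin{proof}
Every simplex $\tau$ of a chain led by $\sigma$ has
$\kappa(\tau)\le\kappa(\sigma)$, which gives (i). The inclusion
$K(X,t)\subset K(Y,t)$ gives (ii). A chain involves finitely many points, so
each cycle or boundary of $K(X,t)$ is a cycle or boundary of some
$K(X_n,t)$. Hence both times converge in (iii). By (i), $b(\sigma,X_n)$ takes
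at most two values, so it is eventually constant.
\end{proof}

Both times are measurable in $(\sigma,X)$. Indeed, for finite $X$ each is
$\infty$ or one of the numbers $\kappa(\tau)$, $\tau\subset X$, and the choice
is decided by finitely many comparisons between these numbers and between
coordinates of points. The general case follows from (iii).

\subsection{The diagram of a finite configuration}

\begin{lem}\label{lem:pairing}
For finite $X$,
\[
\xi_q(X)=\sum_{\sigma:\ b(\sigma,X)<d(\sigma,X)}
\delta_{(b(\sigma,X),\,d(\sigma,X))}.
\]
\end{lem}

\begin{proof}
Let $V$ be a space of $q$-chains on $X$. For each simplex that leads an
element of $V$, choose one such element. The chosen chains form a basis of
$V$. They are independent because their leading simplices differ. They span
because subtracting a multiple of one of them lowers the leading simplex of
any nonzero element of $V$, or reduces that element to zero.

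We omit $X$ from the notation. The complex $K(t)$ is a right-continuous step
function of $t$, so the infima in Definition~\ref{def:bd} are attained when
finite. For each $\sigma$ with $b(\sigma)<\infty$ choose a cycle $z_\sigma$
led by $\sigma$, and take it to be a boundary of $K(d(\sigma))$ if
$d(\sigma)<\infty$. By Lemma~\ref{lem:mono}(i), $z_\sigma$ is a cycle of
$K(b(\sigma))$. The first paragraph now shows, for every $t$, that
\[
\{z_\sigma:b(\sigma)\le t\}\quad\text{and}\quad\{z_\sigma:d(\sigma)\le t\}
\]
are bases of the $q$-cycles and of the $q$-boundaries of $K(t)$. So the
classes $[z_\sigma]$ with $b(\sigma)\le t<d(\sigma)$ form a basis of
$H_q(K(t))$, and $[z_\sigma]=0$ once $t\ge d(\sigma)$. The maps induced by
inclusion send $[z_\sigma]$ to $[z_\sigma]$. This is a decomposition into
interval modules over the nonempty intervals $[b(\sigma),d(\sigma))$.
\end{proof}

\section{Ergodic averages over simplices}\label{sec:erg}

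We use Wiener's ergodic theorem \cite{Wie} in the following form
\cite[Theorem 10.14]{Kal}. If $\Phi$ is stationary and ergodic and $G(\Phi)$
is integrable, then
\begin{equation}\label{eq:wiener}
\frac1{n^N}\int_{\La_n}G(\Phi-x)\,dx\to\E[G(\Phi)]
\qquad\text{almost surely as }n\to\infty.
\end{equation}

A \emph{weight} is a measurable function $w(\sigma,X)\in[0,1]$ such that
$w(\sigma+x,X+x)=w(\sigma,X)$ for all $x$ and, for some $r<\infty$,
$w(\sigma,X)=0$ unless $\sigma\in K(X,r)$. Put
\[
S_L(w)=\sum_{\sigma:\ p(\sigma)\in\La_L}w(\sigma,\Phi),\qquad
m(w)=\E[S_1(w)].
\]
The next lemma is a special case of the classical strong law for stationary
random measures \cite{NZ}.

\begin{lem}\label{lem:erg}
For every weight $w$, we have $m(w)<\infty$ and $\E[S_L(w)]=m(w)L^N$. If
$\Phi$ is ergodic, then $L^{-N}S_L(w)\to m(w)$ almost surely as $L\to\infty$.
\end{lem}

\begin{proof}
By (K1) and (K3), simplices of $K(\Phi,r)$ have diameter at most $\rho(r)$.
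Hence $S_1(w)\le\Phi(\La_{1+2\rho(r)})^{q+1}$, which is integrable by
\eqref{eq:moment}. The mean of the random measure
$\eta=\sum_\sigma w(\sigma,\Phi)\delta_{p(\sigma)}$ is translation invariant,
so it is $m(w)$ times Lebesgue measure. This gives the expectation of
$S_L(w)=\eta(\La_L)$.

Now take $G(\Phi)=\eta(\La_1)$ in \eqref{eq:wiener}. The integral there is
\[
I_n=\int_{\La_n}\eta(\La_1+x)\,dx
=\int\operatorname{vol}\bigl(\La_n\cap(y-\La_1)\bigr)\,\eta(dy),
\]
which lies between $\eta(\La_{n-1})$ and $\eta(\La_{n+1})$. Thus
$I_{n-1}\le S_L(w)\le I_{n+2}$ for $n\le L<n+1$, and the claim follows.
\end{proof}

\section{Convergence of persistence diagrams}\label{sec:conv}

\subsection{Monotone test functions}

Let $g\colon[0,\infty]^2\to[0,1]$ be a Borel function that is nonincreasing
in each variable and satisfies $g(x,y)=0$ for $x>r$, where $r<\infty$. Put
\[
h(\sigma,X)=g\bigl(b(\sigma,X),d(\sigma,X)\bigr),\qquad
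H_L(g)=\sum_\sigma h(\sigma,\Phi_L).
\]
By Lemma~\ref{lem:mono}, $h$ is a weight and is nondecreasing in $X$. Hence
the weights
\[
w_R(\sigma,X)=h\bigl(\sigma,X\cap(p(\sigma)+\La_R)\bigr),\qquad R=1,2,\dots,
\]
increase to a weight, which we call $w_\infty^g$.

\begin{prop}\label{prop:key}
The means $\E[H_L(g)]$ are finite, and $L^{-N}\E[H_L(g)]\to m(w_\infty^g)$ as
$L\to\infty$. If $\Phi$ is ergodic, then also
$L^{-N}H_L(g)\to m(w_\infty^g)$ almost surely.
\end{prop}

\begin{proof}
For $L>R$ we have
\begin{equation}\label{eq:sandwich}
S_{L-R}(w_R)\ \le\ H_L(g)\ \le\ S_L(w_\infty^g).
\end{equation}
Indeed, if $p(\sigma)\in\La_{L-R}$, then $p(\sigma)+\La_R\subset\La_L$, and so
$w_R(\sigma,\Phi)\le h(\sigma,\Phi_L)$. This is the first inequality. If
$h(\sigma,\Phi_L)>0$, then $p(\sigma)\in\La_L$. Moreover
$\La_L\subset p(\sigma)+\La_{R'}$ for large $R'$, and so
$h(\sigma,\Phi_L)\le w_\infty^g(\sigma,\Phi)$. This is the second inequality,
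which holds for every $L>0$ and gives the finiteness of the means.

Divide \eqref{eq:sandwich} by $L^N$ and apply Lemma~\ref{lem:erg}. All limit
points of $L^{-N}\E[H_L(g)]$ lie in $[m(w_R),m(w_\infty^g)]$. In the ergodic
case the same holds almost surely for $L^{-N}H_L(g)$, for all $R$ at once.
Finally, $m(w_R)\uparrow m(w_\infty^g)$ by monotone convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Betti}}

By Lemma~\ref{lem:pairing}, $\beta_q^{r,s}(\Phi_L)$ is the number of $\sigma$
with $b(\sigma,\Phi_L)\le r$ and $d(\sigma,\Phi_L)>s$. Therefore
\[
\beta_q^{r,s}(\Phi_L)=H_L(\one_{\{x\le r\}})-H_L(\one_{\{x\le r,\ y\le s\}}),
\]
and Proposition~\ref{prop:key} applies to both terms. \qed

\subsection{Proof of Theorem \ref{thm:PD}}

Define measures on the compact triangle
$T=\{(x,y):0\le x\le y\le\infty\}$ by
\[
\mu_L=\frac1{L^N}\sum_{\sigma\subset\Phi_L}
\delta_{(b(\sigma,\Phi_L),\,d(\sigma,\Phi_L))},\qquad
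\mu=\E\sum_{\sigma\subset\Phi,\ p(\sigma)\in\La_1}
\delta_{(b(\sigma,\Phi),\,d(\sigma,\Phi))}.
\]
By Lemma~\ref{lem:pairing}, the restriction of $\mu_L$ to $\Delta$ is
$L^{-N}\xi_{q,L}$. Let $\nu_q$ be the restriction of $\mu$ to $\Delta$, as in
\eqref{eq:formula}. For $r=1,2,\dots$, the compact set $T_r=T\cap\{x\le r\}$
has finite $\mu$-measure by Lemma~\ref{lem:erg}. The coordinate $x$ is finite
and continuous on $\Delta$, so every compact subset of $\Delta$ lies in some
$T_r$. Thus $\nu_q$ is a Radon measure.

Let $u(t)=e^{-t}$ and $u(\infty)=0$. For integers $j,k\ge0$, apply
Proposition~\ref{prop:key} to
\[
g(x,y)=\one_{\{x\le r\}}\,u(x)^ju(y)^k\qquad(0^0=1).
\]
This function is continuous in $y$, so Lemma~\ref{lem:mono}(iii) gives
$w_\infty^g(\sigma,\Phi)=g(b(\sigma,\Phi),d(\sigma,\Phi))$. Hence
\begin{equation}\label{eq:moments}
\int_{T_r}u(x)^ju(y)^k\,d\lambda_L\to\int_{T_r}u(x)^ju(y)^k\,d\mu
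\qquad\text{for all }r,j,k,
\end{equation}
where $\lambda_L=\E[\mu_L]$. There are countably many triples $(r,j,k)$, so in
the ergodic case \eqref{eq:moments} also holds with $\lambda_L=\mu_L$ on a
single event of probability one.

Let $(\lambda_L)$ satisfy \eqref{eq:moments}, and let $f$ be continuous with
compact support in $\Delta$. Extend $f$ by zero to a continuous function on
$T$, and choose $r$ such that $T_r$ contains its support. Given $\eps>0$, the
Weierstrass theorem provides a polynomial in $u(x)$ and $u(y)$ that is within
$\eps$ of $f$ on $T_r$. Using \eqref{eq:moments} for the monomials of this
polynomial and for $j=k=0$, we obtain
\[
\limsup_{L\to\infty}\Bigl|\int f\,d\lambda_L-\int f\,d\mu\Bigr|
\le2\eps\,\mu(T_r).
\]
Letting $\eps\to0$ proves both convergence statements. Uniqueness holds
because a Radon measure on $\Delta$ is determined by the integrals of such
functions $f$. \qed

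\begin{rem}\label{rem:sharp}
For general $\kappa$, condition \eqref{eq:moment} cannot be weakened. Let
$\kappa(\tau)=0$ if $\tau$ has at most $q+1$ points and diameter at most $1$,
and let $\kappa(\tau)=\infty$ otherwise. Then (K1)--(K3) hold with
$\rho(t)=1+t$. The filtration is constant and has no $(q+1)$-simplices, so the
mass of $\xi_q(X)$ at $(0,\infty)$ is the dimension of the space of
$q$-cycles. If $n\ge1$ points of $X$ lie in $\La_{1/\sqrt N}$, this dimension
is at least $\binom{n-1}{q+1}$, since the $(q+2)$-element sets of these points
that contain a fixed one have independent boundaries. If \eqref{eq:moment}
fails, then by stationarity it fails for $\La_{1/\sqrt N}$. So
$\E[\xi_{q,L}]$ has an infinite atom at $(0,\infty)$ for every $L\ge1$.
\end{rem}

\section{Conclusions}\label{sec:concl}

The strong laws of \cite{HST} follow from the monotonicity of birth and death
times, and the limiting diagram is the intensity of these times in the
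infinite configuration. We have not treated the support theorem or the
central limit theorem of \cite{HST}. Two questions are suggested by the proof.
\begin{enumerate}
\item By \eqref{eq:sandwich}, the rate of convergence of the means is
controlled by $m(w_\infty^g)-m(w_R)$. How fast does this tend to zero for a
Poisson process?
\item The function $\kappa$ in Remark~\ref{rem:sharp} is artificial. What are
the optimal moment conditions for the \v{C}ech and Rips filtrations?
\end{enumerate}

\end{document}
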